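\documentclass[parskip=never,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,mathtools,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
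\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\LFib}{LFib}
\DeclareMathOperator{\CFib}{CFib}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\colim}{colim}

\title{On local fibrations of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\leq\omega$ we classify the functors of $(\infty,n)$-categories which become coCartesian fibrations over each cell of the base. Over a base $B$ they form an $(\infty,n+1)$-category equivalent to that of functors $\fL B\to\Cat_n$, where $\fL$ extends Lurie's scaled rigidification from simplices to all pasting diagrams. This extends Abell\'an's straightening theorem over scaled simplicial sets from fibres of dimension $2$ to fibres of any dimension. It also removes the two global conditions on mapping categories from his classification of local fibrations, which enlarges the class of functors covered already for $n=2$. When those conditions are kept, we obtain a classification by oplax unital functors in all dimensions, with a closed formula for the classifying object.
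\end{abstract}

\tableofcontents

\section{Introduction}

Fibrations are the standard device for building coherent diagrams of higher categories. For coCartesian fibrations the translation between the two is now available in every dimension.
\begin{itemize}
\item Nuiten \cite{Nui} straightens coCartesian fibrations of $(\infty,n)$-categories for finite $n$. For $n=2$ see also Abell\'an and Stern \cite{AS}.
\item Loubaton \cite{Lou}, and Gepner and Heine \cite{GH26a,GH26b}, treat $n=\omega$.
\end{itemize}
Less is known about functors which are fibrations only locally. A functor $X\to B$ of $(\infty,1)$-categories is locally coCartesian if it is coCartesian over each arrow of $B$. Each arrow $f$ then has a transport functor $f_!$, and there are comparison maps $(gf)_!\Rightarrow g_!f_!$ which need not be invertible. Lurie \cite{Lur} proved that these data amount to an oplax unital functor out of $B$. Blom \cite{Blo} and Heine \cite{HeiLG} extended this to arbitrary functors of $(\infty,1)$-categories.

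In dimension two, the main theorem of Abell\'an \cite[Theorem 4]{Abe} identifies the $(0,1)$-fibrations over a scaled simplicial set $S$ with functors $S\to\Cat_2$. It implies that \emph{local} fibrations of $(\infty,2)$-categories correspond to oplax unital functors. A version of the latter statement is also due to Ayala, Mazel-Gee and Rozenblyum \cite{AMR}. Here $p\colon X\to B$ is a local fibration if it is a fibration over each arrow and satisfies two further conditions:
\begin{itemize}
\item[F1)] each $X(x,y)\to B(px,py)$ is a Cartesian fibration;
\item[F2)] the composition functors of $X$ are morphisms of Cartesian fibrations.
\end{itemize}
These two conditions are not local: they ask that lifts of $2$-cells compose vertically and horizontally. In this paper we remove both of them, together with the bound on the dimension.

We call $p$ a \emph{cellwise fibration} if its pullback along every cell $D_k\to B$ is a coCartesian fibration. This notion is not new. These are the locally coCartesian fibrations of Gepner and Heine \cite{GH26a}, and we use another name only to keep them apart from the local fibrations above. To our knowledge they have not been classified, even for $(\infty,2)$-categories.

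The definition makes sense over any \emph{cellular space}, that is, any presheaf of spaces on Joyal's category $\Theta$. Higher categories and simplicial sets both give cellular spaces. Write $\CFib_n(S)$ for the cellwise fibrations over $S$ whose fibres are $(\infty,n)$-categories, and $\Cat_n$ for the $(\infty,n+1)$-category of $(\infty,n)$-categories, reading $\omega+1$ as $\omega$. Our main result is Theorem~\ref{thm:main}.

\begin{introthm}\label{intro:main}
There is a colimit-preserving functor $\fL$ from cellular spaces to $(\infty,\omega)$-categories with the following property. For every cellular space $S$ and every $n\leq\omega$ there is an equivalence of $(\infty,n+1)$-categories
\[
\St_S\colon \CFib_n(S)\xrightarrow{\ \simeq\ }\Fun(\fL S,\Cat_n),
\]
natural in $S$, such that $\St_S(X)(s)$ is the fibre $X_s$.
\end{introthm}

On objects of $\Theta$, the mapping objects of $\fL$ are given by a finite recursion (Proposition~\ref{prop:recursion}). To state the basic values, let $\OO^m$ be the $2$-category with objects $0,\dots,m$ in which $\OO^m(a,b)$ is the poset of subsets with minimum $a$ and maximum $b$, composition being union. Write $\Sigma$ for suspension and $(-)^\circ$ for the reversal of all cells. We prove the following in Proposition~\ref{prop:values}.

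\begin{introthm}
We have $\fL[m]\simeq\OO^m$ naturally in $[m]\in\Delta$, and $\fL(\Sigma C)\simeq\Sigma\bigl((\fL(C^\circ))^\circ\bigr)$. If $B$ is an $(\infty,d)$-category, then $\fL B$ is an $(\infty,d+1)$-category. This bound is attained for every $d\geq1$.
\end{introthm}

Thus a cellwise fibration of $(\infty,2)$-categories is classified by a functor of $(\infty,3)$-categories. Each of F1 and F2 can fail for it (Example~\ref{ex:new}). Restricting the base to scaled simplicial sets gives the next statement (Corollary~\ref{cor:scaled}). Its case $n=2$, on underlying $(\infty,2)$-categories, is Abell\'an's theorem.

\begin{introcor}
Let $(S,T)$ be a scaled simplicial set and $n\leq\omega$. The cellwise fibrations over $S$ with $(\infty,n)$-categorical fibres which are coCartesian over each thin triangle form an $(\infty,n+1)$-category equivalent to $\Fun(\mathfrak{C}^{\mathbf{sc}}[S,T],\Cat_n)$.
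\end{introcor}

\subsection*{Oplax unital functors}

Conditions F1 and F2 make sense in all dimensions, and cut out a full subcategory $\LFib_n(B)$ of $\CFib_n(B)$. Its classifying object has a closed form. Let $\fO$ be the colimit-preserving functor on cellular spaces with
\[
\fO\theta=\theta\times_{[m]}\OO^m\qquad\text{for }\theta=[m](\theta_1,\dots,\theta_m)\in\Theta .
\]
We define an \emph{oplax unital functor} from $B$ to $D$ to be a functor $G\colon\fO B\to D$. The shapes with $m=1$ give functors on mapping objects. Those with $m=2$ give a natural transformation $G(gf)\Rightarrow G(g)G(f)$, and the others give its coherences. As an application of Theorem~\ref{intro:main} we obtain Theorem~\ref{thm:oplax}.

\begin{introthm}\label{intro:oplax}
For every $(\infty,\omega)$-category $B$ and every $n\leq\omega$ there is a natural equivalence of $(\infty,n+1)$-categories $\LFib_n(B)\simeq\Fun(\fO B,\Cat_n)$.
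\end{introthm}

\subsection*{The method}

The central point is that colimits of cellwise fibrations can be computed both on fibres and on total categories. We prove this over pasting diagrams by removing the last vertex, and we then recognise $\CFib(B)$ as a presheaf category.

Several ingredients are borrowed. Induction on the last vertex follows the mapping simplex arguments of \cite{Lur} and \cite[\S5.2]{Abe}. Reading local fibrations as representable correspondences is the viewpoint of \cite{Blo,HeiLG}. Descent to $\Theta$ is used for coCartesian fibrations in \cite{Lou,GH26b}. The recognition principle is that of Reutter and Zetto \cite{RZ}. Theorem~\ref{intro:main} uses no earlier straightening theorem in dimension above one, whereas Theorem~\ref{intro:oplax} uses Nuiten's. We work model-independently, so unlike \cite{Abe} we do not produce a Quillen equivalence.

\section{Preliminaries}

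Let $\V=\Cat_\omega$ be the limit of the $\infty$-categories $\Cat_d$ along the core functors $\iota_d$. We call its objects \emph{$\omega$-categories}, and say that those in $\Cat_d$ have dimension $\leq d$. The $\omega$-category $X^\op$ has the $1$-cells of $X$ reversed, and $X^\circ$ has all cells reversed. Thus $X^\circ(x,y)=X(y,x)^\circ$.

Given $C_1,\dots,C_m\in\V$, the $\omega$-category $[m](C_1,\dots,C_m)$ has objects $0,\dots,m$. Its mapping object from $a$ to $b$ is $C_{a+1}\times\dots\times C_b$ if $a\leq b$, and is empty otherwise. We put $\Sigma C=[1](C)$, $D_0=*$ and $D_{k+1}=\Sigma D_k$. The category $\Theta$ is the smallest full subcategory of $\V$ containing $*$ and closed under these constructions, and $\Theta_d=\Theta\cap\Cat_d$. We use the following known facts.

\begin{itemize}
\item[P1)] The $\infty$-category $\V$ is presentable and Cartesian closed, and is equivalent to the $\infty$-category of $\V$-enriched $\infty$-categories. It is the full subcategory of $\PSh(\Theta)$ on the objects local for the Segal and completeness maps. All of these maps have representable target. See \cite{GH15,Rez,Lou}.

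\item[P2)] An $\infty$-category with a closed $\V$-action is the same as a locally small $\omega$-category with tensors. In this way $\V$ and its slices are $\omega$-categories, with tensors $A\times X$. Weighted colimits are generated by conical colimits and tensors, and dually for limits. The Yoneda lemma holds, and $\PP(A)=\Fun(A^\op,\V)$ is the free completion of $A$ under weighted colimits. In functor categories, weighted limits and colimits are pointwise and mapping objects are ends. Left Kan extensions are computed by weighted colimits. The enriched adjoint functor theorem holds. See \cite{Hin,HeiEq,HeiBi,HeiW}.

\item[P3)] Taking fibres defines a Cartesian fibration $\V_{/[1]}\to\V\times\V$. It is classified by $(A,Z)\mapsto\Fun(A^\op\times Z,\V)$, where $X\to[1]$ corresponds to the restriction $M$ of its mapping functor to $X_0^\op\times X_1$. We write $X=(A,Z,M)$ and call it a \emph{correspondence}. This is \cite[\S8]{Hin} for $(\infty,n)$-categories, and it passes to the limit along the cores.
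\end{itemize}

A functor is \emph{continuous} or \emph{cocontinuous} if it preserves small weighted limits or colimits, respectively. An $\omega$-category is \emph{presentable} if it comes from a presentable $\infty$-category with a $\V$-action preserving colimits in each variable. Limits and colimits without an adjective are conical.

\begin{definition}
Let $\mathcal C$ be a locally small $\omega$-category with small weighted colimits. A \emph{frame} on $\mathcal C$ is a small, jointly conservative set of equivalence classes of corepresentable cocontinuous functors $\mathcal C\to\V$. A functor $\mathcal C\to\mathcal D$ is \emph{framed} if composition with it sends the frame of $\mathcal D$ into the frame of $\mathcal C$.
\end{definition}

The next lemma is a form of the main result of \cite{RZ}.

\begin{lemma}\label{lem:frame}
Sending $A$ to $\Fun(A,\V)$, framed by the evaluations, is an equivalence from $\V^\op$ to the $\infty$-category of framed $\omega$-categories. One recovers $A^\op$ as the full subcategory of objects corepresenting the frame. In particular:
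\begin{itemize}
\item[i)] framed functors are continuous and cocontinuous;
\item[ii)] the limit of a small diagram of framed $\omega$-categories and framed functors is framed by the functors induced from the frames of its terms.
\end{itemize}
The same holds for categories enriched in $\Cat_d$ in place of $\V$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be framed and let $A^\op\subseteq\mathcal C$ be spanned by the corepresenting objects. The restricted Yoneda functor $\mathcal C\to\Fun(A,\V)$ is conservative and cocontinuous, and it has a left adjoint by P2. The unit is invertible on representables, hence everywhere. A conservative right adjoint with invertible unit is an equivalence.

A framed functor $\Fun(A',\V)\to\Fun(A,\V)$ is the same as a functor $A\to\Fun(\Fun(A',\V),\V)$ landing in the full subcategory of evaluations. Two applications of the Yoneda lemma identify this subcategory with $A'$. This proves full faithfulness.

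Statement i) holds for restriction functors. Statement ii) holds because $\Fun(-,\V)$ takes colimits to limits, and every object of a colimit in $\V$ comes from one of its terms.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $(A^i,Z^i,M^i)\to(A,Z,M)$ be a cocone of correspondences, with components $u_i\colon A^i\to A$ and $v_i\colon Z^i\to Z$. Suppose that $A=\colim A^i$ and $Z=\colim Z^i$. Suppose also that for all $i$ and all $x\in A^i$ the map from the left Kan extension
\[
v_{i!}M^i(x,-)\longrightarrow M(u_ix,-)
\]
is an equivalence. Then the cocone is a colimit in $\V_{/[1]}$.
\end{lemma}

\begin{proof}
We map into a correspondence $(A',Z',M')$. By the first hypothesis we may work over a fixed pair of functors $(u,v)\colon(A,Z)\to(A',Z')$. Put $Q=(u,v)^*M'$. The comparison map is the composite
\[
\Map(M,Q)\longrightarrow\lim_i\Map\bigl((u_i,\id)^*M,(u_i,\id)^*Q\bigr)\longrightarrow\lim_i\Map\bigl(M^i,(u_i,v_i)^*Q\bigr).
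\]
The first arrow is an equivalence because $A^\op\times Z=\colim\,(A^i)^\op\times Z$. The second is a termwise equivalence because $(\id,v_i)_!M^i\simeq(u_i,\id)^*M$.
\end{proof}

\section{Cellwise and local fibrations}

As in \cite{Abe}, the index $0$ refers to the coCartesian variance and $1$ to the Cartesian one. In each definition below, $p$ has the property with index $1$ if $p^\circ$ has it with index $0$. An omitted index is $0$. We begin with the inductive definition of \cite[\S5]{Nui}.

\begin{definition}
Let $p\colon X\to B$ be a functor, with $B$ of dimension $\leq d$. If $d=0$, every such $p$ is a \emph{$0$-fibration} and every functor over $B$ is a \emph{morphism}. If $d>0$, then $p$ is a $0$-fibration when the following hold.
\begin{itemize}
\item[F1)] Each $X(x,y)\to B(px,py)$ is a $1$-fibration.
\item[F2)] Composition is a morphism from $X(x,y)\times X(y,z)$ to the pullback of $X(x,z)$ to $B(px,py)\times B(py,pz)$.
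\item[C)] Each $1$-cell $f\colon px\to b$ has a lift $e\colon x\to y$ which is \emph{coCartesian}: for all $z$ it induces an equivalence $X(y,z)\to X(x,z)\times_{B(px,pz)}B(b,pz)$.
\end{itemize}
A morphism of $0$-fibrations is a functor over $B$ which preserves coCartesian $1$-cells and induces morphisms of $1$-fibrations on mapping objects.
\end{definition}

By induction, these notions are independent of the bound $d$ and are stable under pullback and finite products. From now on the word \emph{morphism} always carries this meaning, in contrast with \emph{functor over $B$}.

\begin{definition}
Let $B$ be any $\omega$-category. A functor $X\to B$ is a \emph{cellwise $0$-fibration} if its pullback along every $D_k\to B$ is a $0$-fibration. A functor over $B$ between two of these is a \emph{morphism} if all its pullbacks to cells are. If $B$ has finite dimension, a \emph{local $0$-fibration} is a cellwise $0$-fibration satisfying F1 and F2.
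\end{definition}

For $x\in X_a$, $y\in X_b$ and $f\colon a\to b$, let $X(x,y)_f$ be the fibre of $X(x,y)$ over $f$. A $1$-cell $x\to f_!x$ over $f$ is \emph{locally coCartesian} if it corepresents the functor $X(x,-)_f\colon X_b\to\V$. For given $x$ and $f$, the space of such $1$-cells is empty or contractible.

\begin{lemma}\label{lem:rec}
A functor $X\to B$ is a cellwise $0$-fibration if and only if the following hold for all $a,b\in B$, all $x,x'\in X_a$ and all $y,y'\in X_b$.
\begin{itemize}
\item[L1)] The functor $X(x,y)\to B(a,b)$ is a cellwise $1$-fibration.
\item[L2)] The actions $X_a(x',x)\times X(x,y)\to X(x',y)$ and $X(x,y)\times X_b(y,y')\to X(x,y')$ are morphisms over $B(a,b)$.
\item[L3)] Each $f\colon a\to b$ has a locally coCartesian lift with source $x$.
\end{itemize}
A functor over $B$ between cellwise $0$-fibrations is a morphism if and only if it induces morphisms on mapping objects and preserves locally coCartesian $1$-cells.
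\end{lemma}

\begin{proof}
A cell $\Sigma D_k\to B$ is a pair $a,b$ together with a cell $D_k\to B(a,b)$. The pullback of $X$ along it has fibres $X_a$ and $X_b$, and mapping objects $X(x,y)\times_{B(a,b)}D_k$ between them. For this pullback, F1 and F2 are L1 and L2 restricted to $D_k$. A $1$-cell from the first fibre to the second is coCartesian exactly when it is locally coCartesian. Now let the cell vary.
\end{proof}

In particular, a local fibration is a functor satisfying F1 and F2 which is a fibration over each arrow, as in \cite{Abe}. In a fibration, locally coCartesian $1$-cells are coCartesian, by uniqueness of lifts. Induction on the dimension then shows that the two meanings of morphism agree for fibrations.

\begin{lemma}\label{lem:tensor}
Let $A\in\V$. If $X\to B$ is a fibration, a local fibration or a cellwise fibration, then so is $A\times X\to B$. A functor $h\colon A\times X\to X'$ over $B$ to a cellwise fibration is a morphism if and only if each $h_\alpha=h(\alpha,-)$ is.
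\end{lemma}

\begin{proof}
We first treat fibrations, by induction on the dimension of $B$. The mapping objects of $A\times X$ are $A(\alpha,\alpha')\times X(x,x')$, so F1 and F2 pass from $X$ to $A\times X$ by the inductive hypothesis. The $1$-cells $(\id,e)$ with $e$ coCartesian supply the coCartesian lifts.

Again by induction, $h$ induces morphisms on mapping objects if and only if, for each $w\colon\alpha\to\alpha'$, the functor $X(x,x')\to X'(h_\alpha x,h_{\alpha'}x')$ is a morphism. This functor is $h_\alpha$ followed by whiskering with $h(w,\id_{x'})$, and the whiskering is a morphism by L2. This gives the criterion. The cellwise case follows by pulling back to cells, and the local case from what was said about F1 and F2.
\end{proof}

\begin{definition}
Let $\CFib^i(B)$ be the locally full sub-$\omega$-category of $\V_{/B}$ on the cellwise $i$-fibrations and their morphisms. We write $U_B$ for its inclusion. For $B$ of finite dimension, $\Fib^i(B)\subseteq\LFib^i(B)$ are the full subcategories of fibrations and of local fibrations.
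\end{definition}

By Lemma~\ref{lem:tensor} all three have tensors $A\times X$. These are preserved by $U_B$, by pullback, and by the fibre functors $X\mapsto X_b$. Conditions L1 and L2 together say that $X(-,-)\colon X_a^\op\times X_b\to\V_{/B(a,b)}$ factors through $\CFib^1(B(a,b))$.

\begin{remark}\label{rem:detect}
Suppose that $U_B$ preserves a certain weighted colimit. Since $U_B$ is locally full, a functor over $B$ from this colimit to a cellwise fibration is a morphism if and only if its composite with each coprojection is. The dual statement holds for weighted limits.
\end{remark}

\begin{lemma}\label{lem:core}
Let $B$ have dimension $\leq d$. Then $\iota_d$ preserves each of the three classes of fibrations over $B$ and their morphisms, and $\iota_dX\to X$ is a morphism. An object corepresenting a fibre functor on $\CFib(B)$, $\LFib(B)$ or $\Fib(B)$ has dimension $\leq d$.
\end{lemma}

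\begin{proof}
The first claim is vacuous for $d=0$. For $d>0$ we have $(\iota_dX)(x,y)=\iota_{d-1}X(x,y)$, and $\iota_{d-1}$ preserves limits. So F1, F2, L1 and L2 are inherited by induction, and coCartesian or locally coCartesian $1$-cells remain so. If $F$ corepresents the fibre over $a$, its universal object lies in $\iota_dF$. It classifies a section of the monomorphism $\iota_dF\to F$, which is therefore an equivalence.
\end{proof}

\begin{lemma}\label{lem:descent}
For $B\in\V$, pullback gives equivalences $\V_{/B}\simeq\lim\V_{/\theta}$ and $\CFib(B)\simeq\lim\CFib(\theta)$, where the limits run over all $\theta\to B$ with $\theta\in\Theta$. Moreover $X\simeq\colim X\times_B\theta$, naturally in $X\in\V_{/B}$.
\end{lemma}

\begin{proof}
In $\PSh(\Theta)$ we have $B=\colim\theta$, and colimits satisfy descent. This gives the last claim. For the first, we must show that a presheaf $X$ over $B$ lies in $\V$ if all its pullbacks to objects of $\Theta$ do.

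Let $J\to\theta$ be one of the maps in P1. The map $\Map(\theta,X)\to\Map(J,X)$ lies over the equivalence $\Map(\theta,B)\to\Map(J,B)$. Its fibre over $\sigma\colon\theta\to B$ is $\Map_{/\theta}(\theta,\sigma^*X)\to\Map_{/\theta}(J,\sigma^*X)$. This is an equivalence since $\sigma^*X$ and $\theta$ lie in $\V$. The second equivalence follows, because its objects and morphisms are detected on cells.
\end{proof}

\begin{definition}
For a cellular space $S$ we put $\CFib(S)=\lim_{\theta\to S}\CFib(\theta)$. Its objects are the maps $X\to S$ whose pullback to each $\theta$ is a cellwise fibration of $\omega$-categories.
\end{definition}

\section{The Grothendieck construction}

\begin{definition}
An $\omega$-category $B$ is \emph{good} if $\CFib(B)$ is presentable, the fibre functors are jointly conservative, and both $U_B$ and the fibre functors are continuous and cocontinuous.
\end{definition}

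The aim of this section is to show that every $B$ is good. If $B$ is good, then $U_B$ has an enriched left adjoint $\FF$, and $F_a=\FF(\{a\})$ corepresents the fibre over $a$. So the fibre functors form a frame. The duality $(-)^\circ$ is an automorphism of $\V$ and respects products. Hence $B^\circ$ is good exactly when $\CFib^1(B)$ has the listed properties, and we then write $\FF^1$ for the left adjoint. The point and the empty $\omega$-category are good.

\subsection{Straightening over an edge}

\begin{lemma}\label{lem:edge}
Sending $\varphi\colon A\to Z$ to the correspondence $(A,Z,Z(\varphi-,-))$ is an equivalence of $\infty$-categories $\Fun([1],\V)\simeq\CFib([1])$ over $\V\times\V$.
\end{lemma}

\begin{proof}
This correspondence is the Cartesian transport of $Z\times[1]$ along $(\varphi,\id)$, so it is functorial in $\varphi$. By Lemma~\ref{lem:rec}, $(A,Z,M)$ is a cellwise fibration if and only if each $M(x,-)$ is corepresentable. By the Yoneda lemma it then comes from some $\varphi$. Given $u\colon A\to A'$ and $v\colon Z\to Z'$, the Yoneda lemma also identifies maps $Z(\varphi-,-)\to Z'(\varphi'u-,v-)$ with transformations $\varphi'u\to v\varphi$. Such a map preserves locally coCartesian $1$-cells exactly when the transformation is invertible.
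\end{proof}

\subsection{Straightening over a pasting diagram}

Limits can be treated directly.

\begin{lemma}\label{lem:limits}
Suppose that $B(a,b)^\circ$ is good for all $a,b$. Then $\CFib(B)$ has limits and cotensors, and they are preserved by $U_B$ and by the fibre functors.
\end{lemma}

\begin{proof}
Let $\bar X$ be either the limit in $\V_{/B}$ of a diagram $(X^i)$ in $\CFib(B)$, or the cotensor $\Fun(A,X)\times_{\Fun(A,B)}B$ of a cellwise fibration $X$. It has \emph{projections}: the maps to the $X^i$, or the evaluations at objects of $A$.

In the first case $\bar X(x,y)$ is the limit of the $X^i(x^i,y^i)$ in $\V_{/B(a,b)}$. In the second it is the end of $X(x-,y-)\colon A^\op\times A\to\V_{/B(a,b)}$. Both diagrams lie in $\CFib^1(B(a,b))$, so $\bar X$ satisfies L1. By Remark~\ref{rem:detect}, morphisms into $\bar X(x,y)$ are detected by the projections. For the end, note that its other structure maps are obtained from these by whiskering in a fibre. Whiskering commutes with the projections, so L2 follows from Lemma~\ref{lem:tensor}.

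Fix $x$ and $f$. In the first case, the contractible spaces of locally coCartesian lifts at the $x^i$ form a diagram, and a point of its limit is a locally coCartesian lift in $\bar X$. In the second case, Lemma~\ref{lem:edge} gives a functor $f_!\colon X_a\to X_b$ with $X(-,-)_f\simeq X_b(f_!-,-)$. Taking ends gives $\bar X(x,-)_f\simeq\Fun(A,X_b)(f_!x,-)$. In both cases L3 holds, and the lift we found has locally coCartesian projections. Any other $1$-cell from $x$ over $f$ is this lift followed by a $1$-cell of $\bar X_b$, whose invertibility is detected by the projections. So a $1$-cell is locally coCartesian if and only if all its projections are.

Thus $\bar X$ is a cellwise fibration, and a functor into it is a morphism if and only if all its projections are. With Lemma~\ref{lem:tensor} this is the required universal property. Fibre functors on $\V_{/B}$ preserve limits and cotensors.
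\end{proof}

For colimits we remove one vertex at a time.

\begin{situation}\label{sit}
Let $B\to[1]$ be a functor with fibre $B'$ over $0$ and fibre a point $\{t\}$ over $1$. Assume that $B'$ is good and that $B(a,b)^\circ$ is good for all $a,b\in B$. Put $W=B(-,t)\in\PP(B')$. For $p\colon Y\to B'$ put $\PP_W(Y)=\PP(Y)_{/p^*W}$.

Slicing P3 over $B$ shows that $\V_{/B}\to\V_{/B'}\times\V$ is the Cartesian fibration classified by $(Y,Z)\mapsto\Fun(Z,\PP_W(Y))$. We write $X=(Y,Z,M)$, where $Y=X\times_BB'$, $Z=X_t$ and $M(z)(y)=X(y,z)$.
\end{situation}

\begin{definition}\label{def:M}
For $Y\in\V_{/B'}$ define $\M(Y)$ by the pullback
\[
\begin{tikzcd}
\M(Y)\arrow[r]\arrow[d] & \prod_{a\in B'}\Fun\bigl(Y_a^\op,\CFib^1(W(a))\bigr)\arrow[d]\\
\PP_W(Y)\arrow[r] & \prod_{a\in B'}\Fun\bigl(Y_a^\op,\V_{/W(a)}\bigr),
\end{tikzcd}
\]
where $a$ runs over a set of representatives of the objects. It is locally full in $\PP_W(Y)$. Its objects are the presheaves $N$ whose values are cellwise $1$-fibrations and on which the fibres of $Y$ act by morphisms. Its $1$-cells are the maps whose components are morphisms.
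\end{definition}

\begin{lemma}\label{lem:K}
The functors $N\mapsto N(y)_f$, for $y\in Y_a$ and $f\in W(a)$, form a frame on $\M(Y)$. Consequently there is a functor $K\colon\V_{/B'}\to\V$ with a natural equivalence $\M(Y)\simeq\PP(KY)$. Every object of $KY$ is of the form $[y,f]$, where evaluation at $[y,f]$ is $N\mapsto N(y)_f$.
\end{lemma}

\begin{proof}
Each $W(a)^\circ$ is good. So the square in Definition~\ref{def:M} is a pullback of presentable $\omega$-categories along continuous and cocontinuous functors. Therefore $\M(Y)$ is presentable, and its top arrow is continuous and cocontinuous. The same then holds for $N\mapsto N(y)_f$, which is corepresentable by the adjoint functor theorem. These functors are jointly conservative because the fibre functors on each $\CFib^1(W(a))$ are. Restriction along any $Y\to Y'$ over $B'$ is framed, so Lemma~\ref{lem:frame} applies.
\end{proof}

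\begin{proposition}\label{prop:comma}
In Situation~\ref{sit}, the underlying $\infty$-category of $\CFib(B)$ is equivalent to the $\infty$-category
\[
\CFib(B')\times_{\V}\Fun([1],\V)
\]
of pairs $(Y,\varphi\colon KY\to Z)$. Such a pair corresponds to $(Y,Z,M)$ with $M(z)=Z(\varphi-,z)\in\PP(KY)\simeq\M(Y)$.
\end{proposition}

\begin{proof}
Let $\mathcal E\subseteq\V_{/B}$ be the subcategory classified by $(Y,Z)\mapsto\Fun(Z,\M(Y))$. By Lemma~\ref{lem:K} and P3 we have $\mathcal E\simeq\V_{/B'}\times_\V\V_{/[1]}$. Under this equivalence $X$ goes to $Y$ together with a correspondence $\widetilde X$ from $KY$ to $Z$, and
\[
\widetilde X([y,f],-)\simeq X(y,-)_f .
\]
We apply Lemma~\ref{lem:rec}. Its conditions for pairs in $B'$ say that $Y\in\CFib(B')$, and those for pairs $(t,b)$ always hold. Conditions L1 and L2 for the pairs $(a,t)$ say that $X\in\mathcal E$. Condition L3 for these pairs then says that $\widetilde X\in\CFib([1])$.

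Likewise, a functor over $B$ between cellwise fibrations is a morphism exactly when it restricts to a morphism over $B'$, lies in $\mathcal E$, and induces a morphism in $\CFib([1])$. Hence $\CFib(B)\simeq\CFib(B')\times_\V\CFib([1])$, and we conclude by Lemma~\ref{lem:edge}.
\end{proof}

\begin{lemma}\label{lem:Kcolim}
If $Y=\colim Y^i$ in $\CFib(B')$, then $\M(Y)\simeq\lim\M(Y^i)$ and $KY\simeq\colim KY^i$.
\end{lemma}

\begin{proof}
Since $B'$ is good, we have $Y=\colim Y^i$ and $Y_a=\colim Y^i_a$ in $\V$. So each of the three corners defining $\M(Y)$ is the limit of the corresponding corners for the $Y^i$. This proves the first claim.

It follows that restriction of presheaves along $c\colon\colim KY^i\to KY$ is an equivalence. Then so is its left adjoint $c_!$. As $c_!$ extends $c$ along the Yoneda embeddings, $c$ is fully faithful. It reaches every $[y,f]$, because $y$ comes from some $Y^i$.
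\end{proof}

\begin{proposition}\label{prop:step}
In Situation~\ref{sit}, $B$ is good.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Kcolim}, Proposition~\ref{prop:comma} describes $\CFib(B)$ as a pullback of presentable $\infty$-categories along colimit-preserving functors. So it is a presentable $\infty$-category, and its colimits and equivalences are detected on $Y$ and $Z$. Thus the fibre functors preserve colimits and are jointly conservative. They also preserve tensors, so tensoring preserves colimits in each variable. In view of Lemma~\ref{lem:limits}, it remains to prove that $U_B$ preserves colimits.

Let $(Y^i,Z^i,M^i)\to(Y,Z,M)$ be a colimit cocone $X^i\to X$ in $\CFib(B)$, with components $u_i$ and $v_i$. The functor $\V_{/B}\to\V_{/[1]}$ creates colimits, so we may use Lemma~\ref{lem:corr}. We know that $Y=\colim Y^i$ and $Z=\colim Z^i$ in $\V$.

Fix $y\in Y^i_a$. Regard $X^i(y,-)$ and $X(u_iy,-)$ as functors from $Z^i$ and $Z$ to $\CFib^1(W(a))$. Since $X^i\to X$ is a morphism, it gives a map
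\[
\kappa\colon v_{i!}X^i(y,-)\longrightarrow X(u_iy,-)\qquad\text{in }\Fun\bigl(Z,\CFib^1(W(a))\bigr).
\]
The fibre functor at $f\in W(a)$ is cocontinuous, so it commutes with $v_{i!}$. It therefore sends $\kappa$ to the map $Z(v_if_!y,-)\to Z(f_!u_iy,-)$. This is an equivalence, because $X^i\to X$ preserves locally coCartesian $1$-cells. Hence $\kappa$ is an equivalence.

The forgetful functor $\CFib^1(W(a))\to\V_{/W(a)}\to\V$ is also cocontinuous, as $W(a)^\circ$ is good. So it too commutes with $v_{i!}$. Applying it to $\kappa$ gives the remaining hypothesis of Lemma~\ref{lem:corr}.
\end{proof}

\begin{definition}
Only the empty $\omega$-category is \emph{directed of height $\leq-1$}. For $h\geq0$, we call $B$ \emph{directed of height $\leq h$} if its objects form a finite set admitting a linear order with the following properties: $B(a,a)\simeq*$; $B(a,b)=\varnothing$ for $a>b$; and $B(a,b)$ is directed of height $\leq h-1$ for $a<b$.
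\end{definition}

\begin{corollary}\label{cor:theta}
Every directed $\omega$-category is good. In particular every $\theta\in\Theta$ is good.
\end{corollary}

\begin{proof}
Directed $\omega$-categories of height $\leq h$ are closed under $(-)^\circ$ and under passage to full subcategories. Apply Proposition~\ref{prop:step} to the last object, by induction first on the height and then on the number of objects. Using lexicographic orders, the class is also closed under binary products. So every object of $\Theta$ is directed.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is a colimit-preserving functor $\fL\colon\PSh(\Theta)\to\V$ and an equivalence of $\omega$-categories
\[
\St_S\colon\CFib(S)\xrightarrow{\ \simeq\ }\Fun(\fL S,\V),
\]
natural in $S$, which identifies the fibre functors with the evaluations. It restricts to $\CFib_n(S)\simeq\Fun(\fL S,\Cat_n)$ for every $n$.

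Moreover, every $\omega$-category $B$ is good, and $\fL B(a,b)\simeq(F_a)_b$. The inverse of $\St_B$ sends $G$ to the $G$-weighted colimit of $a\mapsto F_a$, formed in $\V_{/B}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:theta}, each $\CFib(\theta)$ is framed by its fibre functors, and pullback functors are framed. Lemma~\ref{lem:frame} gives a functor $\fL\colon\Theta\to\V$ with $\CFib(\theta)\simeq\Fun(\fL\theta,\V)$ naturally in $\theta$. Extend $\fL$ by colimits. Then
\[
\CFib(S)=\lim_{\theta\to S}\CFib(\theta)\simeq\lim_{\theta\to S}\Fun(\fL\theta,\V)\simeq\Fun(\fL S,\V)
\]
as framed $\omega$-categories. The statement for $n$ follows by passing to full subcategories.

Let $B\in\V$. By Lemma~\ref{lem:descent} the above applies to $\CFib(B)$, so only the claims on $U_B$ remain. The total category of $X$ is $\colim_{\theta\to B}X\times_B\theta$. Each term is cocontinuous in $X$, so $U_B$ is cocontinuous. The pullback functors $\V_{/B}\to\V_{/\theta}$ are continuous and jointly conservative, and their composites with $U_B$ are continuous. So $U_B$ is continuous. The last two assertions follow from the Yoneda lemma and the cocontinuity of $U_B$.
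\end{proof}

\begin{remark}
If $B$ has dimension $\leq n$, then $\CFib_n(B)$ consists exactly of the cellwise fibrations $X\to B$ with $X$ of dimension $\leq n$. Indeed, when the fibres have dimension $\leq n$, the morphism $\iota_nX\to X$ of Lemma~\ref{lem:core} is a fibrewise equivalence.
\end{remark}

\section{The classifying object}

We now compute $\fL$. By Theorem~\ref{thm:main}, the goodness assumptions of Situation~\ref{sit} always hold. For directed $B$, the following formulas determine the mapping objects of $\fL B$ by recursion on the height and the number of objects.

\begin{proposition}\label{prop:recursion}
In Situation~\ref{sit} the following hold.
\begin{itemize}
\item[i)] We have $F_t=\{t\}$. For $a\in B'$, let $F'_a$ be the free object on $a$ over $B'$. Then $F_a$ corresponds to the pair $(F'_a,\id_{KF'_a})$. So $\fL B'\to\fL B$ is fully faithful and $\fL B(a,t)\simeq KF'_a$.

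\item[ii)] Suppose that $B'$ is directed. Let $y\in Y_b$ and $g\in W(b)$. Then $KY([x,f],[y,g])\simeq N(x)_f$, where $N\in\M(Y)$ is given on $x\in Y_a$ by descending recursion:
\[
N(x)=\begin{cases}\varnothing & a>b,\\ Y_b(x,y)\times\FF^1(\{g\}) & a=b,\\ \FF^1\bigl((j_!j^*N)(x)\bigr) & a<b.\end{cases}
\]
Here $j$ is the inclusion into $Y$ of the full subcategory $Y_{>a}$ of objects over vertices $>a$.

\item[iii)] Let $X=(Y,Z,M)\in\V_{/B}$, and let $\tau$ be left adjoint to the restriction $\M(\FF Y)\to\PP_W(Y)$. Let $\bar Z$ be the total category of the correspondence $\tau M\colon Z\to\PP(K\FF Y)$. Then $\FF X$ corresponds to the pair $(\FF Y,\,K\FF Y\hookrightarrow\bar Z)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:comma}, $Y\mapsto(Y,\id_{KY})$ is left adjoint to restriction to $B'$, and $Z\mapsto(\varnothing,\varnothing\to Z)$ is left adjoint to the fibre over $t$. This gives i).

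In ii), $N$ is the object corepresenting evaluation at $[y,g]$. This evaluation factors through the restrictions
\[
\M(Y)\to\dots\to\M(Y_{\geq a})\to\M(Y_{>a})\to\dots\to\M(Y_{\geq b})\to\M(Y_b).
\]
On $\M(Y_b)$ it is corepresented by $Y_b(-,y)\times\FF^1(\{g\})$. The left adjoint of the last restriction is extension by $\varnothing$. An object of $\M(Y_{\geq a})$ consists of $N'\in\M(Y_{>a})$, $N''\in\M(Y_a)$ and a map $(j_!N')|_{Y_a}\to N''$ in $\PP_W(Y_a)$. So the left adjoint of restriction to $Y_{>a}$ takes $N''=\FF^1\circ(j_!N')|_{Y_a}$. Composing these left adjoints gives the formula.

For iii), consider a functor over $B$ from $X$ to the cellwise fibration given by $(Y',\varphi\colon KY'\to Z')$. It consists of a morphism $u\colon\FF Y\to Y'$, a functor $v\colon Z\to Z'$ and a map $\tau M\to Z'(\varphi\circ Ku\,-,v-)$. By P3, the last two data are a functor $\bar Z\to Z'$ extending $\varphi\circ Ku$.
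\end{proof}

\begin{proposition}\label{prop:values}
The functor $\fL$ has the following properties.
\begin{itemize}
\item[i)] Over $[m]$, the free object on $a$ is the poset $P_a$ of subsets of $[m]$ with minimum $a$, mapping to $[m]$ by the maximum. We have $\fL[m]\simeq\OO^m$, naturally in $[m]\in\Delta$.
\item[ii)] For $C\in\V$ we have $\fL(\Sigma C)\simeq\Sigma\bigl((\fL(C^\circ))^\circ\bigr)$. In particular $\fL D_k\simeq D_k$.
\item[iii)] If $B$ has dimension $\leq d$, then $\fL B$ has dimension $\leq d+1$. For $d\geq1$ the bound is attained by $B=\Sigma^{d-1}[2]$.
\end{itemize}
\end{proposition}

\begin{proof}
For $B=[m]$ we have $W=*$, so $\M(Y)=\PP(Y)$ and $KY=Y$. Proposition~\ref{prop:recursion} gives $F_a=F'_a\times[1]$ for $a<m$, and hence $F_a=P_a$ by induction. Thus $\fL[m](a,b)=\OO^m(a,b)$. The locally coCartesian $1$-cells of $P_a$ are the inclusions $I\subseteq I\cup\{c\}$ with $c\geq\max I$. So the $1$-cell $I$ of $\fL[m]$ acts as the composite of the transports between consecutive elements of $I$. It follows that composition is union, and that a map $[m]\to[m']$ acts by taking images. All mapping objects are posets, so there are no further coherences to check.

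For $B=\Sigma C$ we have $\M(*)=\CFib^1(C)$. The equivalence $(-)^\circ$ between the underlying $\infty$-categories of $\CFib^1(C)$ and $\CFib(C^\circ)$ turns tensoring with $A$ into tensoring with $A^\circ$. It therefore applies $(-)^\circ$ to mapping objects. The free objects of $\CFib(C^\circ)$ span $(\fL(C^\circ))^\op$, so those of $\CFib^1(C)$ span $K(*)=(\fL(C^\circ))^\circ$. Now ii) follows from Proposition~\ref{prop:recursion}.

The bound in iii) follows from Lemma~\ref{lem:core}, as $\fL B(a,b)=(F_a)_b$. It is attained by i) and ii), since $\OO^2$ has a non-invertible $2$-cell.
\end{proof}

\begin{definition}
A \emph{scaled cellular space} is a cellular space $S$ with a set $T$ of maps $[2]\to S$, called thin triangles. Let $\CFib(S,T)\subseteq\CFib(S)$ be the full subcategory of objects whose pullback to each thin triangle is a fibration. Let $\fL(S,T)$ be the pushout of $\coprod_T[2]\leftarrow\coprod_T\OO^2\to\fL S$. A scaled simplicial set defines a scaled cellular space by left Kan extension along $\Delta\subset\Theta$.
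\end{definition}

\begin{corollary}\label{cor:scaled}
For every scaled cellular space and every $n\leq\omega$ there is a natural equivalence $\CFib_n(S,T)\simeq\Fun(\fL(S,T),\Cat_n)$. If $(S,T)$ is a scaled simplicial set, then $\fL(S,T)$ is the $(\infty,2)$-category presented by the scaled rigidification $\mathfrak C^{\mathbf{sc}}[S,T]$.
\end{corollary}

\begin{proof}
Let $X\in\CFib([2])$ and $x\in X_0$, and let $f,g$ be the generating arrows of $[2]$. The morphism $P_0\to X$ classifying $x$ is a commutative square with vertices $x$, $f_!x$, $(gf)_!x$ and $g_!f_!x$. Three of its sides are locally coCartesian. The fourth is the component $\gamma_x\colon(gf)_!x\to g_!f_!x$ of the image of the $2$-cell of $\OO^2$.

For $z\in X_2$, the map $X(f_!x,z)\to X(x,z)$ is thereby identified with precomposition by $\gamma_x$. So $X$ is a fibration if and only if $\St(X)$ inverts this $2$-cell. The functor $\OO^2\to[2]$ is the localisation at that $2$-cell, so $\Fib([2])\simeq\Fun([2],\V)$ as full subcategories. The first claim now follows from Theorem~\ref{thm:main}.

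The functor $\mathfrak C^{\mathbf{sc}}$ is left Quillen \cite{Lur}. It sends the minimally scaled simplices to the cosimplicial object $\OO^\bullet$, and it sends the scaling of a triangle to a model of $\OO^2\to[2]$. By induction on skeleta, it therefore sends a minimally scaled $S$ to $\colim_{[m]\to S}\OO^m$. The inclusion $\Cat_2\to\V$ preserves colimits, so this is $\fL S$ by Proposition~\ref{prop:values}. Adding the thin triangles gives the same pushout on both sides.
\end{proof}

\begin{remark}
The proof of the main theorem of \cite{Abe} shows that $(0,1)$-fibrations over a scaled simplicial set are glued from local fibrations over its simplices and fibrations over its thin triangles. So they are the objects of $\CFib_2(S,T)$.
\end{remark}

\begin{example}\label{ex:new}
Here are two cellwise fibrations which are not local. Both are functors of $(\infty,2)$-categories, by Lemma~\ref{lem:core}.
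\begin{itemize}
\item[i)] Let $B=\Sigma[2]$, the shape of two vertically composable $2$-cells $\alpha$ and $\beta$. One of the mapping objects of $F_0$ is $\FF^1(\{2\})\to[2]$. This is the dual of $P_0\to[2]$, which is not a fibration. So F1 fails. Correspondingly, $\fL B=\Sigma((\OO^2)^\circ)$ has a non-invertible $3$-cell from $\beta_!\alpha_!$ to $(\beta\alpha)_!$.

\item[ii)] Let $B=[2](D_1,D_0)$, the shape of a $2$-cell $f\Rightarrow f'$ followed by a $1$-cell $g$. Its nonempty mapping objects are cells, so $F_0$ satisfies F1. Let $x$ be the generator and $y=f'_!x$. Then $F_0(x,y)$ is the identity fibration $[1]\to[1]$. By Proposition~\ref{prop:recursion}, whiskering with $y\to g_!y$ is the unit $[1]\to\FF^1([1])$. If this were a morphism, every section of a Cartesian fibration over $[1]$ would be Cartesian. So F2 fails.
\end{itemize}
\end{example}

\section{Local fibrations and oplax unital functors}

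We finish with the application to local fibrations. The first step is to see that they too can be detected on pasting diagrams.

\begin{lemma}\label{lem:locdescent}
Let $B$ have dimension $\leq d$ and let $X\in\CFib(B)$.
\begin{itemize}
\item[i)] $X$ is local if and only if its pullback along every $\theta\to B$ with $\theta\in\Theta$ is local.
\item[ii)] $X$ is a fibration if and only if it is local and its pullback along every $[2]\to B$ is a fibration.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions are necessary by stability under pullback. For ii), let $x\to y$ be locally coCartesian over $f\colon a\to b$, and let $z\in X_c$. By F2, the functor $X(y,z)\to X(x,z)\times_{B(a,c)}B(b,c)$ is a morphism over $B(b,c)$. Its fibre over $g$ is an equivalence, by the hypothesis on the triangle $(f,g)$. Fibre functors are jointly conservative by Theorem~\ref{thm:main}, so $x\to y$ is coCartesian.

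We prove i) by induction on $d$. By i) and ii) in dimension $d-1$, condition F1 can be tested along maps $\theta\to B(a,b)$, and hence on the pullbacks of $X$ along maps $\Sigma\theta\to B$. Condition F2 can be tested on cells $D_k\to B(a,b)\times B(b,c)$. Such a cell factors through $D_k\times D_k$, so F2 can be tested on the pullbacks along maps $[2](D_k,D_k)\to B$.
\end{proof}

We may therefore extend the definition to every cellular space, and so to every $\omega$-category, by $\LFib(S)=\lim_{\theta\to S}\LFib(\theta)$.

\begin{proposition}\label{prop:locframe}
If $B$ has dimension $\leq d$, the fibre functors form frames on $\LFib(B)$ and on $\Fib(B)$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=0$ both categories equal $\CFib(B)$. Let $d>0$. For $C$ of dimension $\leq d-1$, the inductive hypothesis and duality show that $\Fib^1(C)$ is framed. By Lemma~\ref{lem:frame} it is closed under weighted colimits in $\CFib^1(C)$. We write $\Phi_g\in\Fib^1(C)$ for the object corepresenting the fibre over $g\in C$.

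In Steps 1 to 3 we show that $\LFib(B)$ is framed for $B=[m](C_1,\dots,C_m)$, with the $C_i$ of dimension $\leq d-1$. We use induction on $m$, the case $m=0$ being clear. We are in Situation~\ref{sit} with $t=m$, and composition $B(a,b)\times W(b)\to W(a)$ is an equivalence for $a\leq b<m$.

For $Y\in\LFib(B')$, let $\M^\ell(Y)\subseteq\M(Y)$ be the full subcategory of those $N$ for which each $N(y)$ is a $1$-fibration and each action $Y(x,y)\times N(y)\to N(x)$ is a morphism. A cellwise fibration $(Y,Z,M)$ is local exactly when $Y$ is local and $M$ takes values in $\M^\ell(Y)$.

\medskip
\emph{Step 1: the functors $N\mapsto N(y)_g$ form a frame on $\M^\ell(Y)$.}
External products of cellwise fibrations are cocontinuous in each variable, as one sees on fibres. So Remark~\ref{rem:detect} shows that $\M^\ell(Y)$ is closed under weighted colimits in $\M(Y)$. Only corepresentability remains.

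For $y\in Y_b$ and $g\in W(b)$ put
\[
N_{y,g}=Y(-,y)\times\Phi_g\in\PP_W(Y).
\]
Its value at $x\in Y_a$ is empty if $a>b$. Otherwise it is a product of $1$-fibrations over $B(a,b)\times W(b)=W(a)$. Its actions are morphisms by F2 for $Y$, so $N_{y,g}\in\M^\ell(Y)$.

Let $N\in\M^\ell(Y)$. The Yoneda lemma identifies the mapping object from $N_{y,g}$ to $N$ in $\PP_W(Y)$ with that from $\Phi_g$ to $N(y)$ in $\V_{/W(b)}$. The map attached to $s\colon\Phi_g\to N(y)$ has components $Y(x,y)\times\Phi_g\to Y(x,y)\times N(y)\to N(x)$. These are morphisms if $s$ is one, and the converse follows by restricting to $\id_y$. So the mapping object in $\M^\ell(Y)$ is $N(y)_g$.

We obtain $K^\ell\colon\LFib(B')\to\V$ with $\M^\ell(Y)\simeq\PP(K^\ell Y)$. The proof of Proposition~\ref{prop:comma}, with $\M^\ell$ in place of $\M$, identifies the underlying $\infty$-category of $\LFib(B)$ with that of pairs $(Y,\varphi\colon K^\ell Y\to Z)$.

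\medskip
\emph{Step 2: $K^\ell$ preserves colimits.}
Let $Y=\colim Y^i$ in $\LFib(B')$. This is also a colimit in $\CFib(B')$, since the inclusion is framed. By Lemma~\ref{lem:Kcolim} and its proof, it suffices to show that $N\in\M(Y)$ lies in $\M^\ell(Y)$ whenever its restrictions lie in the $\M^\ell(Y^i)$. Each $N(y)$ is a $1$-fibration, as $y$ comes from some $Y^i$.

Let $x\in Y_a$ and $y\in Y_b$ with $a<b$. The $1$-fibration $Y(x,y)$ is a weighted colimit of objects $\Phi_f$. By Remark~\ref{rem:detect}, it is enough to show that $\Phi_f\times N(y)\to N(x)$ is a morphism for each morphism $\Phi_f\to Y(x,y)$. The latter classifies a $1$-cell over $f$. This $1$-cell is a locally coCartesian $x\to f_!x$ followed by some $w\colon f_!x\to y$ in $Y_b$. So the functor in question is the composite
\[
\Phi_f\times N(y)\xrightarrow{\ \id\times w^*\ }\Phi_f\times N(f_!x)\longrightarrow N(x).
\]
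The first arrow is a morphism because $N\in\M(Y)$. Choose $x^i\in Y^i$ mapping to $x$. Then $\Phi_f\to Y(x,f_!x)$ factors through the corresponding morphism $\Phi_f\to Y^i(x^i,f_!x^i)$. So the second arrow is a morphism by the hypothesis on $N|_{Y^i}$.

It follows that $\LFib(B)$ has colimits and that they are computed on fibres. It has tensors by Lemma~\ref{lem:tensor}. So it has weighted colimits, and the jointly conservative fibre functors preserve them.

\medskip
\emph{Step 3: the fibre functors are corepresentable.}
Call $X\in\LFib(B)$ \emph{free at $m$} if its functor $\varphi\colon K^\ell Y\to X_m$ is an equivalence. Morphisms out of such an $X$ are the same as morphisms out of $Y$ over $B'$. By Step 1, essential surjectivity and full faithfulness of $\varphi$ read as follows.
\begin{itemize}
\item[$\star$)] Every object of $X_m$ has the form $g_!y$ with $y\in Y$. For all $x,y\in Y$ and all $g$, the map $Y(x,y)\times\Phi_g\to X(x,g_!y)$ determined by $y\to g_!y$ is an equivalence.
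\end{itemize}
If $X$ satisfies $\star$), then so does $A\times X$ for every $A\in\V$.

For $a<m$, let $E'_a\in\LFib(B')$ corepresent the fibre over $a$, and let $E_a$ be its extension which is free at $m$. Then $A\times E_a$ is free at $m$, so
\[
\Map(A\times E_a,X)\simeq\Map(A\times E'_a,X\times_BB')\simeq\Map(A,X_a).
\]
Thus $E_a$ corepresents the fibre over $a$. The fibre over $m$ is corepresented by $E_m=\{m\}$.

\medskip
\emph{Step 4: general bases.}
Let $B$ have dimension $\leq d$. Inverting the cells above dimension $d$ gives a left adjoint to $\Theta_d\subset\Theta$, so $(\Theta_d)_{/B}\to\Theta_{/B}$ is cofinal. By Lemma~\ref{lem:locdescent}, $\LFib(B)$ is the limit of the $\LFib(\theta)$ with $\theta\in(\Theta_d)_{/B}$. Also $\Fib(B)$ is the pullback of $\LFib(B)\to\prod\CFib([2])\leftarrow\prod\Fib([2])$, with products over the triangles of $B$. We saw in Corollary~\ref{cor:scaled} that $\Fib([2])$ is framed. So Lemma~\ref{lem:frame} finishes the proof.
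\end{proof}

Proposition~\ref{prop:locframe} gives functors $\fE$ and $\fG$ on $\omega$-categories of finite dimension, with $\LFib(B)\simeq\Fun(\fE B,\V)$ and $\Fib(B)\simeq\Fun(\fG B,\V)$. The inclusion of fibrations gives a natural map $\fE\to\fG$.

We identify $\fG$ using \cite[Theorem C]{Nui}. For $B\in\Cat_d$, that theorem gives an equivalence of $(\infty,d+1)$-categories between $\Fun(B,\Cat_d)$ and the fibrations over $B$ with fibres in $\Cat_d$. It is natural in $B$ and takes values to fibres. By Lemma~\ref{lem:core}, $\fG B$ has dimension $\leq d+1$. So Lemma~\ref{lem:frame} for $\Cat_d$ gives $\fG B\simeq B$, naturally in $B\in\Cat_d$. Objects of $\Theta$ have no nontrivial automorphisms, so on $\Theta$ these identifications do not depend on $d$.

\begin{theorem}\label{thm:oplax}
For $\theta=[m](\theta_1,\dots,\theta_m)$ there is an equivalence $\fE\theta\simeq\theta\times_{[m]}\OO^m=\fO\theta$, natural in $\theta\in\Theta$. Consequently, for every cellular space $S$ and every $n\leq\omega$ there is a natural equivalence
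\[
\LFib_n(S)\simeq\Fun(\fO S,\Cat_n)
\]
identifying the fibre functors with the evaluations.
\end{theorem}

\begin{proof}
Conditions F1 and F2 are vacuous over $[m]$, so $\fE[m]=\OO^m$. The projection $\theta\to[m]$ is natural in $\theta$. Applying $\fE\to\fG\simeq\id$ to it gives a natural functor $c\colon\fE\theta\to\theta\times_{[m]}\OO^m$, which is surjective on objects. We show that it is fully faithful.

Fix $a$, and let $G_a\in\Fib(\theta)$ correspond to the functor $\theta(a,-)$. Put $R=G_a\times_{[m]}P_a$. This is the product over $\theta$ of $G_a$ and the pullback of $P_a$, so it is a local fibration. The object $(\id_a,\{a\})$ classifies a morphism $E_a\to R$, whose fibre over $b$ is
\[
c\colon\fE\theta(a,b)\longrightarrow\theta(a,b)\times\OO^m(a,b).
\]
We prove by induction on $m$ that $E_a\to R$ is an equivalence. If $a=m$, both sides are a point. Otherwise, the restriction of this morphism to the vertices $0,\dots,m-1$ is the corresponding morphism for $[m-1](\theta_1,\dots,\theta_{m-1})$, and so is an equivalence. Since $E_a$ is free at $m$, it suffices to verify $\star$) for $R$.

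An object of $R$ over $b$ is a pair $(y,J)\in\theta(a,b)\times\OO^m(a,b)$. The mapping object from $(x,I)$ to $(y,J)$ is $G_a(x,y)$ if $I\subseteq J$, and is empty otherwise. For $g\in\theta(b,m)$ we have $g_!(y,J)=(gy,J\cup\{m\})$. Every object over $m$ arises in this way with $b<m$, because $\theta(a,m)=\theta(a,b)\times\theta(b,m)$.

Now let $(x,I)$ lie over $i<m$. If $I\not\subseteq J$, both sides of the map in $\star$) are empty. If $I\subseteq J$, then $i\leq b$ and the map is
\[
\mu_x\colon G_a(x,y)\times\Phi_g\longrightarrow G_a(x,g_!y).
\]
This is a morphism over $\theta(i,b)\times\theta(b,m)$, so it suffices to consider its fibre over a pair $(f,h)$. Precomposition with the coCartesian $1$-cell $x\to f_!x$ identifies that fibre with the fibre of $\mu_{f_!x}$ over $h$. We may therefore assume that $i=b$.

Put $C=\theta(b,m)$. The map $\mu_x$ now depends only on the pullback of $G_a$ along $\Sigma C\to\theta$. This pullback corresponds to the restriction of $\theta(a,-)$ to $\Sigma C$. Since composition $\theta(a,b)\times C\to\theta(a,m)$ is an equivalence, the restriction is $\theta(a,b)\times(\Sigma C)(0,-)$. Over $\Sigma C$ every local fibration is a fibration. So the pullback is $\theta(a,b)\times E_0$, where $E_0\in\LFib(\Sigma C)$ corepresents the fibre over $0$. By Step 3 above it satisfies $\star$), and hence $\mu_x$ is an equivalence.

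This proves the first claim. The second follows by taking the limit over all $\theta\to S$.
\end{proof}

\begin{remark}
Let $B$ be an $(\infty,2)$-category presented by a fibrant scaled simplicial set, and let $(S,M_S)$ be the scaled simplicial set used in \cite{GHL,Abe} to define oplax unital functors out of $B$. Both $\fO B$ and $\mathfrak C^{\mathbf{sc}}[S,M_S]$ are $(\infty,2)$-categories. By Theorem~\ref{thm:oplax} and \cite[Corollary 1]{Abe}, the $\Cat_1$-valued functors on either one form $\LFib_1(B)$, compatibly with fibres. Lemma~\ref{lem:frame} therefore identifies them. So our oplax unital functors agree in dimension two with those of Gagna, Harpaz and Lanari.
\end{remark}

\end{document}
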